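# The universal R-matrix of $U_h(D(2,1,x))$ relative to $\mathfrak{gl}(1|1)$, and link polynomials for all its modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the universal $R$-matrix of $U_h(D(2,1,x))$ as that of $U_h(\mathfrak{gl}(1|1))$, corrected by double commutators with integral coefficients. This gives a closed formula for the Reshetikhin–Turaev invariant of every module. It also gives a renormalized link polynomial for every $x$ and every colouring, atypical modules included. This polynomial extends the modified-trace invariants and Patureau-Mirand's adjoint invariant. For the module of rank six studied by Thys, it is the derivative of the Dubrovnik polynomial.

## Introduction

Every module over a ribbon Hopf superalgebra defines a link invariant. For quantized Lie superalgebras the even and odd contributions often cancel, and an interesting invariant appears only after renormalization. The Alexander polynomial arises from $\mathfrak{gl}(1|1)$ in this way [KS, V].

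Kac's family $D_x=D(2,1,x)$ is an extreme case. Universal $R$-matrices for its quantization go back to Khoroshkin–Tolstoy [KT] and Yamane [Y]. Thys [T] derived an explicit one from the quantum double and computed one invariant with it: for $x=1$ and a module $M$ of rank six, he obtained a specialization of the Dubrovnik polynomial. That specialization sees only the linking matrix. Patureau-Mirand [P] remarked that the same happens for every module on the side of the Kontsevich integral, and Geer's comparison theorem [G1] carries this over to the quantum group.

Two renormalizations are known. If one colour is projective, one can use a modified trace [GPT, GKP]. If all colours are adjoint, one can open a trivalent vertex [P]. Neither applies to a link coloured by an arbitrary atypical module, and for rational $x$ there are infinitely many blocks of such modules. Here we treat all $x$ and all colours at once, and we prove that the resulting invariants are Laurent polynomials with integer coefficients.

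The method is to restrict to the subalgebra $U_h(\mathfrak{gl}(1|1))$ of the odd simple root. We cut the usual state sum according to its central character, discard one state, and evaluate the others with the modified trace of $\mathfrak{gl}(1|1)$. This creates quantum integers in the denominators, and our formula for $R$ shows that they cancel. The idea that $\mathfrak{gl}(1|1)$ controls $D_x$ comes from Duflo–Serganova [DS] and Serganova–Sherman [SS]. Our double commutators are an analogue of Higman's relative trace. Cutting a state sum along a Levi subalgebra recalls Jaeger's model of the Kauffman polynomial.

The results are stated in §1. The formula for $R$ is proved in §2, and the invariant is constructed in §3. In §4 we identify it for $M$ and for the adjoint module.

## 1. Statement of the main theorems

### 1.1. The Lie superalgebra $D_x$

Fix $x\in\mathbb C\setminus\{0,-1\}$ and put $(x_1,x_2,x_3)=(-1-x,1,x)$. We write weights as triples in a basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$ with $\langle\varepsilon_i,\varepsilon_j\rangle=\delta_{ij}x_i/2$. The simple roots are $\alpha_1=\varepsilon_1-\varepsilon_2-\varepsilon_3$, which is odd, and $\alpha_2=2\varepsilon_2$, $\alpha_3=2\varepsilon_3$. The Weyl vector is $\rho=-\alpha_1$. The *level* of a weight $\gamma$ is $\langle\gamma,\alpha_1\rangle$. Set
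$$q=\mathrm e^{h/2},\quad q_i=q^{x_i},\quad \{k\}_i=q_i^k-q_i^{-k},\quad [k]_i=\{k\}_i/\{1\}_i,\quad A=\mathbb Z[q^{\pm1/2},q^{\pm x/2}].$$
The ring $A$ is a Laurent polynomial ring, in one variable if $x$ is rational and in two otherwise.

Let $\beta$ run over the four odd positive roots $\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$, and put
$$\chi_n=\prod_\beta(\mathrm e^{\beta/2}-\mathrm e^{-\beta/2})\prod_i\frac{\mathrm e^{n_i\varepsilon_i}-\mathrm e^{-n_i\varepsilon_i}}{\mathrm e^{\varepsilon_i}-\mathrm e^{-\varepsilon_i}},\qquad d(n)=\frac{\prod_i\{n_i\}_i}{\prod_\beta\big(q^{\langle n,\beta\rangle}-q^{-\langle n,\beta\rangle}\big)}.$$
We call $n\in\mathbb Z_{>0}^3$ *typical* if no $\langle n,\beta\rangle$ vanishes. The simple module $V_n$ with an even highest vector of weight $n-\rho$ is then finite-dimensional and projective, with supercharacter $\chi_n$ [Kac]. It deforms to a module over the quantum group with the same character [G2].

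### 1.2. The quantization

Let $U=U_h(D_x)$ be as in [T], with generators $H_i,E_i,F_i$. The element $K_i$ acts on weight $\gamma$ by $q^{\langle\gamma,\alpha_i\rangle}$. Brackets are supercommutators, and we invert $h$ when needed. Put $e=(q^{-1}-q)E_1$, $f=F_1$ and $K=K_1$. Then
$$e^2=f^2=0,\quad[e,f]=K-K^{-1},\quad\Delta e=e\otimes1+K\otimes e,\quad\Delta f=f\otimes K^{-1}+1\otimes f.$$
The rescaled root vectors of [T] are
$$u=eE_3-q_3^{-1}E_3e,\quad v=E_2e-q^{-1}eE_2,\quad w=E_2u-q^{-1}uE_2,\quad s=ew+q_1we.\tag{1.1}$$
Define $u',v',w',s'$ by the same formulas with $f,F_2,F_3$ in place of $e,E_2,E_3$. Put
$$X_1=s/\{1\}_1,\qquad Y_1=-q_1^{-2}s'/\{1\}_1,\qquad X_i=E_i,\quad Y_i=F_i\quad(i=2,3).$$
Write $X_i^{(k)}=X_i^k/[k]_i!$, and likewise for $Y_i$. Set
$$\Theta_i=\sum_{k\ge0}\theta_{i,k}\,X_i^{(k)}\otimes Y_i^{(k)},\qquad\theta_{i,k}=(-1)^kq_i^{-k(k-1)/2}\{1\}_i\cdots\{k\}_i .$$
In this notation, the first theorem of [T] says that
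$$R=R_3\,R_1\,(1+e\otimes f)\,R_2\;q^{-t}\tag{1.2}$$
is a universal $R$-matrix. Here $t$ acts on weights $(\gamma,\gamma')$ by $\langle\gamma,\gamma'\rangle$, and
$$R_3=\Theta_3\,(1-q_3\,u\otimes u'),\quad R_1=(1+q_1^{-1}w\otimes w')\,\Theta_1,\quad R_2=(1-q\,v\otimes v')\,\Theta_2 .$$

A *colour* is a topologically free $U$-supermodule of finite rank, with $h$ inverted. It is a sum of weight spaces with weights in $\mathbb Z^3$, by [G2] and because the even part of $D_x$ is $\mathfrak{sl}_2^3$. Colours form a ribbon category with braiding $c=\tau R$, where $\tau$ is the graded flip. The pivotal element is $K^2$, the only grouplike element congruent to $1$ modulo $h$ that implements the square of the antipode.

Links $L=L_1\cup\dots\cup L_r$ are framed and oriented, with linking matrix $(\mathrm{lk}_{ij})$. We write $\mathcal F(L)$ for the Reshetikhin–Turaev invariant.

### 1.3. Main results

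For $\sigma=\pm1$ put
$$T_\sigma(y)=\big[\,1\otimes e+e\otimes K^\sigma,\ [\,f\otimes1+K^{-\sigma}\otimes f,\ y\,]\,\big].$$

**Theorem 1.** *Let $(\sigma_1,\sigma_2,\sigma_3)=(1,-1,1)$. For $i=1,2,3$,*
$$R_i=1+\sum_{k\ge1}b_{i,k}\;T_{\sigma_i}\big(X_i^{(k)}\otimes Y_i^{(k)}\big)\,(K^{\sigma_i}\otimes K^{-\sigma_i}),$$
*where $b_{i,k}=\theta_{i,k}/(1-q_i^{-2k})$ for $i=1,2$, and $b_{3,k}=\theta_{3,k}/(q_3^{2k}-1)$. All the $b_{i,k}$ lie in $A$.*

Put $H=H_2-H_3$ and $\kappa=-x/(2+2x)$. Let $m_V(k)$ be the superdimension of the $k$-eigenspace of $H$ in $V$.

**Theorem 2.** *For every $x$ and all colours $V_1,\dots,V_r$,*
$$\mathcal F(L)=\sum_{k_1,\dots,k_r\in\mathbb Z}m_{V_1}(k_1)\cdots m_{V_r}(k_r)\;q^{\kappa\sum_{i,j}\mathrm{lk}_{ij}k_ik_j}.$$

Thus $\mathcal F(L)-\mathcal F(L')=0$ whenever $L$ and $L'$ have the same linking matrix. Our main theorem renormalizes this difference.

**Theorem 3.** *For every $x$ and all colours $V_1,\dots,V_r$, there is an isotopy invariant $\delta(L,L')$ of pairs of links with the same linking matrix. It satisfies $\delta(L,L'')=\delta(L,L')+\delta(L',L'')$ and has the following properties.*

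1. *$\delta(L,L')\in A$.*
2. *It is additive in each colour on short exact sequences, and changes sign when the parity of a colour is reversed. A trivially coloured component may be erased. A component coloured by $V\otimes W$ may be replaced by two parallel copies coloured by $V$ and $W$.*
3. *If $V_1=V_n$ is typical, then $\delta(L,L')=2d(n)(\zeta_L-\zeta_{L'})$, where $\zeta_L$ is the scalar by which $L$, opened along $L_1$, acts on $V_n$.*

When $x$ is not a negative rational number, $\delta(L,L')=N(D)-N(D')$ for a finite state sum $N$ on diagrams, defined in §3.3. The remaining values of $x$ are reduced to this case by permuting the $x_i$. For a knot with framing zero, one takes the unknot as $L'$.

Let $\Lambda_L(a,z)$ be the Dubrovnik polynomial [Kau], equal to $1$ on the circle, and put $\epsilon(L)=(-1)^{r+\sum_j\mathrm{lk}_{jj}}$. The second theorem of [T] says that $\epsilon(L)\mathcal F(L)=2\Lambda_L(-q^{-1},q-q^{-1})$ for $x=1$ and the colour $M$. This is the constant term of (a) below.

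**Theorem 4.** (a) *Let $x=1$, colour a diagram $D$ of $L$ by $M$, and let $\eta^2=0$. For $a=-q^{-1}(1-\eta)$ and $z=q-q^{-1}$,*
$$\epsilon(L)\big(\mathcal F(L)+\eta N(D)\big)=\Big(1+\frac{a-a^{-1}}z\Big)\Lambda_L(a,z).$$
*In particular, $\delta(L,L')=-2\epsilon(L)\,a\,\partial_a(\Lambda_L-\Lambda_{L'})$ at $a=-q^{-1}$.*

(b) *Let $x$ be irrational and all colours adjoint. Then $\delta(L,L')=-4\big(\widetilde Z(L)-\widetilde Z(L')\big)$, where $\widetilde Z$ is the invariant of [P].*

For example, the colour $M$ gives $\delta=-2(q^4-1)(q^2-2)$ for the positive trefoil with framing zero against the unknot. We do not decide whether $\delta/2$ always lies in $A$.

## 2. Universal R-matrix

### 2.1. Relations in $U$

The substitution $e\mapsto f$, $f\mapsto-e$, $E_i\leftrightarrow F_i$ $(i=2,3)$, $H_i\mapsto-H_i$ defines an algebra automorphism $\varpi$. Each relation below therefore has a counterpart under $\varpi$.

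**Lemma 2.1.** *We have*
$$w^2=0,\quad uE_3=q_3E_3u,\quad E_2v=q\,vE_2,\quad es=q_1se,\quad vs=q_1sv,\quad sw=q_1ws.\tag{2.1}$$
*With $K'=KK_2K_3$, we also have*
$$\begin{gathered}
{[f,u]}=-\{1\}_3E_3K^{-1},\qquad[f,w]=0,\qquad[f,s]=\{1\}_1wK^{-1},\\
[w,F_2]=-uK_2^{-1},\qquad[s,F_2]=0,\\
[u,F_3]=q_3^{-1}eK_3,\qquad[w,F_3]=q_3^{-1}vK_3,\qquad[s,F_3]=-q_1q_3^{-1}\{1\}_1\,evK_3,\\
[u,u']=-q_3^{-1}(KK_3-K^{-1}K_3^{-1}),\qquad[w,w']=q_1(K'-K'^{-1}),\\
[s,u']=-q_1q_3^{-1}\{1\}_1(q^{-1}E_2e-eE_2)KK_3,\qquad[s,w']=-q_1^2\{1\}_1\,eK',\\
[s,s']=-q_1^2\{1\}_1(KK'-K^{-1}K'^{-1}).
\end{gathered}$$

*Proof.* The relations (2.1) are in [T, §3.1]. The others follow, in the order listed, from (1.1) and the Leibniz rule. For instance, $Kw=q_1wK$ and $[f,w]=0$ give
$$[f,s]=(K-K^{-1})w-q_1w(K-K^{-1})=\{1\}_1wK^{-1}.$$
The last one comes from $[s,s']=[s,f]w'+f[s,w']+q_1([s,w']f+w'[s,f])$. ∎

In particular $X_1,Y_1,KK'$ satisfy the relations of $U_{q_1}(\mathfrak{sl}_2)$.

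### 2.2. Proof of Theorem 1

**Lemma 2.2.** *Let $y,y'$ have opposite weights and the same parity $p$. Suppose that $[f,y]=[e,y']=0$ and $K^\sigma y=\lambda^{-1}yK^\sigma$. Put*
$$\partial y=ey-(-1)^p\lambda^{-1}ye,\qquad\partial y'=fy'-(-1)^p\lambda^{-1}y'f.$$
*Then*
$$T_\sigma(y\otimes y')\,(K^\sigma\otimes K^{-\sigma})=\sigma(\lambda^2-1)\,y\otimes y'+(-1)^p\lambda^2\,\partial y\otimes\partial y'.$$

*Proof.* The inner bracket is $(-1)^p\lambda\,\xi$, where $\xi=yK^{-\sigma}\otimes\partial y'$. We have
$$[1\otimes e,\xi]=(-1)^p\,yK^{-\sigma}\otimes[e,\partial y'],\qquad[e,\partial y']=\sigma(\lambda-\lambda^{-1})y'K^\sigma,$$
and $[e\otimes K^\sigma,\xi]=\lambda\,\partial y\,K^{-\sigma}\otimes\partial y'\,K^\sigma$. Add the two brackets. ∎

*Proof of Theorem 1.* Group the terms of $R_i$ by the level of their first factor, and let $k\ge1$. For $i=3$ and $i=2$, the $k$-th group is $\theta_{i,k}/([k]_i!)^2$ times, respectively,
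$$E_3^k\otimes F_3^k+\frac{q_3^k[k]_3}{\{1\}_3}E_3^{k-1}u\otimes F_3^{k-1}u',\qquad E_2^k\otimes F_2^k+\frac{q^k[k]_2}{\{1\}_2}\,vE_2^{k-1}\otimes v'F_2^{k-1}.$$
Apply Lemma 2.2 to $y=E_i^k$ and $y'=F_i^k$, using (2.1).

- For $i=3$ we have $\lambda=q_3^k$ and $\partial y=[k]_3E_3^{k-1}u$.
- For $i=2$ we have $\lambda=q^{-k}$ and $\partial y=-q^k[k]_2\,vE_2^{k-1}$.

The formulas for $\partial y'$ are the same with primes. The right side of the lemma is therefore $q_3^{2k}-1$, respectively $1-q^{-2k}$, times the displayed element. This proves these two cases.

For $i=1$, put $y=ws^{k-1}$, $y'=w's'^{k-1}$ and $Z=s^k\otimes s'^k$. The $k$-th group is the same multiple of
$$S=Z+(q_1^{2k}-1)\,y\otimes y'$$
as $\theta_{1,k}X_1^{(k)}\otimes Y_1^{(k)}$ is of $Z$. Lemma 2.1 gives $[f,y]=[e,y']=0$. With $\lambda=q_1^{-k}$, it also gives $\partial y=s^k$ and $\partial y'=s'^k$. Hence
$$T_1(y\otimes y')(K\otimes K^{-1})=-q_1^{-2k}S .$$
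The left side commutes with $f\otimes1+K^{-1}\otimes f$, so $T_1(S)=0$. Thus $T_1(Z)=(1-q_1^{2k})T_1(y\otimes y')$, and
$$T_1(Z)(K\otimes K^{-1})=(1-q_1^{-2k})S.$$
This is the third case. Finally, $b_{i,k}\in A$ because $\{k\}_i$ divides $\theta_{i,k}$. ∎

### 2.3. Integrality of traces

A *word* is a product of the elements $e,f,X_i^{(k)},Y_i^{(k)}$. It is *raising* if it involves only $e$ and the $X_i^{(k)}$, and *lowering* if it involves only $f$ and the $Y_i^{(k)}$.

**Lemma 2.3.** *The supertrace of a word of weight zero on a weight space of a colour lies in $A$.*

*Proof.* We may assume that the colour $V$ is simple. Let $V_A$ be the $A$-span of the lowering words applied to a highest vector. It is finitely generated and spans $V$.

Let $X$ be a raising generator and $Y$ a lowering one. We claim that $XY$ is a sum of terms of the form
$$(\text{lowering word})\,(\text{an element of }A\text{ on each weight space})\,(\text{raising word}).$$
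For $X_i^{(a)}Y_i^{(b)}$ this is the usual $\mathfrak{sl}_2$ formula, whose coefficients are Gaussian binomials. For $ef$ it is a defining relation. Up to $\varpi$, only two other pairs fail to commute.

By Lemma 2.1, $[X_1,f]=-wK^{-1}$ and $X_1\,wK^{-1}=q_1^2\,wK^{-1}X_1$. Also, $[X_1,F_3]$ is a unit of $A$ times $\omega=evK_3$, and
$$\omega^2=0,\qquad X_1\omega=q_1^{-2}\omega X_1,\qquad\omega F_3=q_3^{-2}F_3\omega .$$
Summing geometric series gives, up to units of $A$,
$$[X_1^{(a)},f]=wK^{-1}X_1^{(a-1)},\qquad[X_1^{(a)},F_3^{(b)}]=F_3^{(b-1)}\,\omega\,X_1^{(a-1)}.$$
Since $\omega^2=0$, the last three factors can be reordered at the cost of a unit. So the images of these formulas under $\varpi$ also have the required shape, and the claim follows.

By induction on the depth of a weight, raising words preserve $V_A$. Hence every word does, and its eigenvalues are integral over $A$.

A linear combination of lowering words of one weight kills the highest vector if and only if its image is killed by all raising words of the opposite weight. This is a linear system with coefficients in $A$. So $V_A$ spans a form of $V$ over the fraction field of $A$, and the traces lie in that field. They lie in $A$ because $A$ is integrally closed. ∎

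## 3. Construction of the invariant

### 3.1. Technical preliminaries

Let $\mathfrak s$ be the Hopf subalgebra generated by $e$, $f$ and the $H_i$. The element $K$ is central in $\mathfrak s$ and acts on level $\ell$ by $q^\ell$. We consider finite-dimensional weight modules over $\mathfrak s$. The simple ones are lines of level zero and *doublets*, which have dimension two and nonzero level. These modules are braided by
$$c^0=\tau\,(1+e\otimes f)\,q^{-t}.$$

For an even weight-preserving linear map $\phi$ between $\mathfrak s$-modules, put
$$T(\phi)=[e,[f,\phi]]=ef\phi-e\phi f+f\phi e-\phi fe .$$
This is an $\mathfrak s$-morphism, which we call a *transfer*. For $\mathfrak s$-morphisms $a,b$, the definition and the coproduct give
$$aT(\phi)b=T(a\phi b),\qquad\mathrm{id}\otimes T(\phi)\otimes\mathrm{id}=T(K^{-1}\otimes\phi\otimes K).\tag{3.1}$$
The projector $p_\ell$ onto a level $\ell\neq0$ is a transfer:
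$$p_\ell=T(\phi_\ell),\qquad\phi_\ell=ef\,p_\ell/(q^\ell-q^{-\ell})^2 .\tag{3.2}$$

Consider a composite of $\mathfrak s$-morphisms from the trivial module to itself. If one factor is $T(\phi)$, then *opening* that factor means replacing it by $\phi$.

**Lemma 3.1.** *A composite containing a transfer is zero. If it contains two transfers, opening either one gives the same scalar.*

*Proof.* The first statement follows from (3.1), since $T$ vanishes on endomorphisms of the trivial module. For the second, write the composite as $a''T(\psi)\,a'\,T(\phi)\,a$. We have $T(\phi)a=ef\phi a$. On vectors of weight zero we also have $a''T(\psi)=-a''\psi fe=a''\psi ef$. So both openings equal $a''\psi\,ef\,a'\phi\,a$. ∎

Call an operator on a tensor product of two colours *integral* if it is built by sums and compositions from flips, tensor products of words, and operators acting on each pair of weight spaces by an element of $A$.

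**Lemma 3.2.** *On any two colours, $c^{\pm1}=(c^0)^{\pm1}+T(\psi^\pm)$ with $\psi^\pm$ integral.*

*Proof.* By (1.2),
$$c=(\tau R_3\tau)(\tau R_1\tau)\;c^0\;(q^tR_2q^{-t}).$$
The odd elements defining $T_1$ are $\Delta^{\rm op}e$ and $\Delta^{\rm op}f$. Those defining $T_{-1}$ are $q^{-t}\Delta(e)q^t$ and $q^{-t}\Delta(f)q^t$. By Theorem 1, each parenthesized factor is thus the identity plus the transfer of an integral operator. These factors are unipotent, so (3.1) shows that their inverses have the same form. Multiply out using (3.1). ∎

### 3.2. Proof of Theorem 2

Diagrams carry the blackboard framing and are cut into horizontal slices, with both strands pointing upward at each crossing.

**Lemma 3.3.** *Colour a diagram by $\mathfrak s$-modules of level zero, and use $c^0$ at the crossings. Insert a fixed even weight-preserving operator at one point of a given component. The resulting scalar depends on the diagram only through its linking matrix.*

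*Proof.* At level zero $K=1$, so cups and caps are those of super vector spaces. The operators $e,f$ anticommute, and both commute with $H$. For weights of level zero, $-\langle\gamma,\gamma'\rangle=\kappa\,\gamma(H)\gamma'(H)$.

A crossing of sign $\pm$, with $L_i$ over $L_j$, is therefore a flip times $\big((1+e_if_j)q^{\kappa H^{(i)}H^{(j)}}\big)^{\pm1}$, where the indices indicate the component. These factors all commute. The signed number of such crossings is $\mathrm{lk}_{ij}$. So the scalar is the supertrace of the inserted operator times
$$\prod_{i,j}(1+e_if_j)^{\mathrm{lk}_{ij}}\,q^{\kappa\,\mathrm{lk}_{ij}H^{(i)}H^{(j)}}.\tag{3.3}$$
∎

*Proof of Theorem 2.* By Lemmas 3.1 and 3.2, we may replace $c$ by $c^0$ at every crossing. The level is then constant along each component. Nonzero levels contribute nothing, by (3.2) and Lemma 3.1. So $\mathcal F(L)$ is the supertrace of (3.3) on the parts of level zero.

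The terms containing $e$ or $f$ are nilpotent and have supertrace zero. Finally, nonzero levels do not contribute to $m_V(k)$, since $e+f$ acts on them as an odd automorphism commuting with $H$. ∎

### 3.3. The state sum

Until the last paragraph of §3, assume that $x\notin\mathbb Q_{<0}$. Then a sum of elements of $\Sigma=-(\mathbb N+\mathbb Nx)$ vanishes only if every term does. By (1.2), the following holds at a crossing of either sign.

($*$) *Along the orientation, the level of the upper strand changes by an element of $\Sigma$, and that of the lower strand changes by the opposite amount. The part of $c^{\pm1}$ with no change is $(c^0)^{\pm1}$.*

A *state* of a coloured diagram $D$ assigns a level to each edge between crossings, and to each circle without crossings. Insert the corresponding projectors. A state $S$ that is not identically zero contains a transfer $p_\ell$, and it contains it twice because $p_\ell=p_\ell^2$. By Lemma 3.1, opening any transfer in $S$ gives one and the same scalar $\langle S\rangle$. Define
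$$N(D)=\sum_{S\ne0}\langle S\rangle .$$
Subdividing an edge does not change this sum.

**Lemma 3.4.** *Let diagrams $D_k$ agree outside a box, and suppose that the tangles inside the box satisfy $\sum a_k\mathcal F(D_k\cap\mathrm{box})=0$. Then only the states that vanish outside the box and on its boundary contribute to $\sum a_kN(D_k)$.*

*Proof.* Fix the levels outside the box and on its boundary, not all zero. Open a projector on a horizontal line that misses the box. Summing over the inner levels reconstitutes the given linear relation. ∎

**Proposition 3.5.** *$N$ is invariant under regular isotopy. If $D,D'$ have the same linking matrix and the same rotation number on each component, then $N(D)-N(D')$ depends only on the framed links $L,L'$.*

*Proof.* Regular isotopy is generated by planar isotopies and the second and third Reidemeister moves. In each move, the strands inside the box have no self-crossings and can be ordered by height.

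Take a state vanishing on the boundary of the box. By ($*$), the level of the top strand never changes, so the top strand changes no other level. The same then holds for the next strand, and so on. The state thus vanishes inside the box too, and Lemma 3.4 gives the invariance.

Two diagrams of one framed link are regularly isotopic as soon as their rotation numbers agree [Tr]. These numbers are determined modulo $2$ by the framing. They can be changed by $\pm2$ by inserting a pair of curls of total writhe zero, and $\mathcal F$ sends such a pair to the identity.

By Lemma 3.4, this insertion changes $N$ by the states that vanish outside the curls. Their sum is the zero state with a fixed operator inserted. By Lemma 3.3, the change is the same for $D$ and $D'$. ∎

We define $\delta(L,L')=N(D)-N(D')$ for such a pair of diagrams. The cocycle identity is clear.

### 3.4. Proof of Theorem 3

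*Proof of (2).* Decompose all edges into weight spaces and expand the crossings. Each $\langle S\rangle$ becomes a sum of products, over the components, of supertraces of elements of $U$ on weight spaces. This gives additivity and the sign rule. The statement about trivial colours is immediate.

States of the doubled diagram refine states of $D$ coloured by $V\otimes W$. The value of a nonzero state of $D$ is the sum of the values of its refinements. By ($*$), a refinement of the zero state has constant levels $\ell,-\ell$ on the two copies. For $\ell\neq0$, its value is that of a level-zero diagram with an opened projector inserted. By Lemma 3.3 it is the same for $D$ and $D'$.

*Proof of (1).* Suppose first that the level changes at some crossing of $S$. Since $c^0$ preserves levels, the corresponding part of $c^{\pm1}$ is the same part of $T(\psi^\pm)$. By Lemma 3.1 we may open this crossing instead of a projector. All crossings are then integral operators, and each $K$ acts on weight spaces by units of $A$. Expanding as above and applying Lemma 2.3 gives $\langle S\rangle\in A$.

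In the remaining states, the levels are constant along components and every crossing is $(c^0)^{\pm1}$. By additivity we may replace each colour by its $\mathfrak s$-composition factors. Let these have highest weights $\gamma_j$, and let $J\ne\emptyset$ be the set of components coloured by doublets. Put $t_j=q^{\langle\gamma_j,\alpha_1\rangle}$. The value is
$$\pm\,q^{-\sum\mathrm{lk}_{ij}\langle\gamma_i,\gamma_j\rangle}\;\nabla_{D_J}(t_j:j\in J),$$
where $\nabla$ is a rational function depending only on the subdiagram $D_J$. It is the $\mathfrak{gl}(1|1)$ model of the Conway function [V]; we prove what we need of it.

Opening the projector on $L_j$ shows that $(t_j-t_j^{-1})\nabla$ is an integral Laurent polynomial. This holds for arbitrary complex weights of nonzero level, so the $t_j$ may be treated as independent variables. If $|J|\ge2$, two coprime denominators are available, so $\nabla$ is itself an integral Laurent polynomial.

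Let $|J|=1$, and write $\gamma,t$ for the weight and variable of the doublet. Its tensor square is a sum of two non-isomorphic doublets, on which $q^{\langle\gamma,\gamma\rangle}c^0$ acts by $1$ and $-t^2$. Hence
$$t^{-1}\nabla_{D_+}-t\,\nabla_{D_-}=(t^{-1}-t)\nabla_{D_0}.$$
The smoothing $D_0$ has two components, so the right side is in $\mathbb Z[t^{\pm1}]$. Thus $t^{-\mathrm{writhe}}\nabla$ is unchanged modulo $\mathbb Z[t^{\pm1}]$ by crossing changes.

By the Whitney–Graustein theorem, $D_J$ and $D'_J$ are related by regular isotopy and crossing changes. They have the same writhe, so $\nabla_{D_J}-\nabla_{D'_J}\in\mathbb Z[t^{\pm1}]$. This proves (1).

*Proof of (3).* Before deformation $V_n$ is projective, so its part of level zero is free over the exterior algebra on $E_1,F_1$. Freeness means that the rank of $E_1F_1$ is a quarter of the dimension, so it persists under deformation.

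On a free summand with basis $\xi,e\xi,f\xi,ef\xi$, consider the map that sends $ef\xi$ to $\xi$ and kills the other basis vectors. Its transfer is the identity and its supertrace is zero. Adding the maps $\phi_\ell$, we obtain $\phi$ with $T(\phi)=\mathrm{id}_{V_n}$.

Take for $D$ the closure, by an arc on the right, of a $(1,1)$-tangle. Open this identity on the outer strand in every state, including the zero state. By (3.1), the total is
$$\zeta_L\operatorname{str}(K^2\phi K^{-1})=\zeta_L\operatorname{str}(K\phi).$$
The zero state contributes equally for $D$ and $D'$, by Lemma 3.3. So $\delta=\operatorname{str}(K\phi)\,(\zeta_L-\zeta_{L'})$.

A doublet of level $\ell$ with an even highest vector contributes
$$q^\ell/(q^\ell-q^{-\ell})\tag{3.4}$$
to $\operatorname{str}(K\phi)$. The signed numbers of doublets are read off from $\chi_n/(1-\mathrm e^{-\alpha_1})$ modulo $\mathrm e^{\alpha_1}-1$. This quotient is congruent to $\prod_i(\mathrm e^{n_i\varepsilon_i}-\mathrm e^{-n_i\varepsilon_i})$.

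Put $a_i=hn_ix_i/2$, $y_0=(a_1+a_2+a_3)/2$ and $y_i=y_0-a_i$. Grouping opposite weights, we obtain
$$\operatorname{str}(K\phi)=\coth y_0-\sum_{i=1}^3\coth y_i=-\frac{\sinh a_1\sinh a_2\sinh a_3}{\sinh y_0\sinh y_1\sinh y_2\sinh y_3}=2d(n).$$

*Negative rational $x$.* By [G1, G2], $U$ is a twist of Drinfeld's quasi-Hopf superalgebra attached to $D_x$. Its ribbon category therefore depends only on the unordered triple $(hx_1,hx_2,hx_3)$. Two of the $x_i$ have the same sign. Renumber them as $x_2,x_3$ and rescale $h$. This makes $x$ positive and preserves $A$, $\chi_n$ and $d(n)$, up to the renumbering. We transport $\delta$ along this equivalence. ∎

## 4. Proof of Theorem 4

### 4.1. The supermodule of rank six

Let $x=1$. As an $\mathfrak s$-module, the module $M$ of [T, §4.1] is the sum of two odd lines and two doublets. One doublet has level $-1$ and an even highest vector. The other has level $1$ and an odd highest vector.

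Put $z=q-q^{-1}$. By [T, §§4.2–4.3], there are a cup $\mathsf b$ and a cap $\mathsf d$ for $M$ such that
$$c-c^{-1}=z(\mathrm{id}-\mathsf{bd}),\qquad\mathsf{db}=2,\qquad(\mathrm{id}\otimes\mathsf d)(c\otimes\mathrm{id})(\mathrm{id}\otimes\mathsf b)=-q^{-1}.$$
Evaluating an unoriented diagram with $c,\mathsf b,\mathsf d$ gives $I=\epsilon\mathcal F$. This comes from an isomorphism $M\cong M^*$, so it holds state by state. Thus $J=\epsilon N$ is the state sum of §3.3 for the unoriented evaluation. Lemma 3.4 applies to it, and it is a regular isotopy invariant. The zero state has value $I$.

We now compute three local relations.

*Skein relation.* Its four tangles have no inner edges. By Lemma 3.4, $J$ satisfies it exactly.

*Circles.* A circle has $\epsilon=-1$. By (3.4), it has value $q^{-1}/z$ if its left edge has level $-1$, and $q/z$ if that level is $1$. So
$$J(D\sqcup\bigcirc)=2J(D)+\frac{q+q^{-1}}z\,I(D).$$

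*Curls.* Add a positive curl on the right of a strand. We need the states in which the strand has level $0$ and the left edge of the loop has level $\ell\ne0$. By ($*$), $\ell=-1$. On the block of levels $(0,-1)\to(0,-1)$, both $c^{-1}$ and $\mathsf{bd}$ vanish, so $c=z\,\mathrm{id}$ there. These states therefore contribute $z\cdot(q^{-1}/z)\,I(D)$, and
$$J(D\text{ with the curl})=-q^{-1}J(D)+q^{-1}I(D).$$

Consequently, $I+\eta J$ satisfies the Dubrovnik skein relation, and the positive right curl multiplies it by $a=-q^{-1}(1-\eta)$. A circle multiplies it by
$$2+\eta\,\frac{q+q^{-1}}z=1+\frac{a-a^{-1}}z .$$
The relations for the other curls follow from these and from regular isotopy. They determine the invariant [Kau], which proves the first formula of (a). The second follows because $\Lambda_L=\Lambda_{L'}$ at $a=-q^{-1}$, by Theorem 2. ∎

### 4.2. The adjoint module

Let $x$ be irrational and $\mathfrak g=D_x$. Let $\sum a_k\otimes b_k$ be the Casimir tensor of the form $-\langle\,,\rangle$; this is the normalization that matches $q^{-t}$.

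We recall the definition of $\widetilde Z$ from [P, §2]. A chord diagram $\Gamma$ on circles, with at least one chord, is a trivalent graph. Removing a vertex and evaluating in $\mathfrak g$ gives a multiple $\Phi(\Gamma)$ of the bracket. This scalar does not depend on the vertex, and it equals $1$ for a circle with one chord. If $Z_m$ is the part of degree $m$ of the Kontsevich integral, then
$$\widetilde Z(L)=\sum_{m\ge1}h^{m-1}\Phi(Z_m(L)).$$

Opening the first circle of $\Gamma$ gives a central element $W(\Gamma)$ of $U(\mathfrak g)$. We view central elements as functions of $\mu$, by letting them act on highest weight $\mu-\rho$. These functions are polynomial and even in each coordinate [Mu]. By [G1], the central element $\zeta_L$ of $L$ opened along $L_1$ satisfies
$$\nu\,\zeta_L=\sum_mh^mW(Z_m(L)),$$
where $\nu$ is the right side for the unknot.

*Step 1.* Put $\Psi(\mu)=2d(\mu)(\zeta_L-\zeta_{L'})(\mu)$. Since the linking matrices agree, $Z(L)-Z(L')$ is a combination of Jacobi diagrams with an internal vertex.

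Taking cohomology for $E_1$ is a symmetric monoidal functor [DS]. It sends $\mathfrak g$ to the abelian algebra $\mathbb CH$. It does not kill the highest vector of a simple module whose highest weight has level zero. So $\zeta_L-\zeta_{L'}$ vanishes on $\langle\mu,\alpha_1\rangle=0$, and by evenness on all four planes $\langle\mu,\beta\rangle=0$. The coefficients of $\Psi$ in $h$ are therefore polynomials, odd in each coordinate.

*Step 2.* By Theorem 3(2), $\delta$ depends linearly on the supercharacter of $V_1$; write it as $\delta(\chi)$. By Theorem 3(3), $\delta(\chi_n)=\Psi(n)$ for typical $n$. We claim that also $\delta(\chi_{111})=\Psi(1,1,1)$.

Add a parallel copy of $L_1$ with a colour $B$, and let $\Psi^B$ be the corresponding function. We have $\chi_n\operatorname{sch}B=\sum_\gamma\operatorname{sdim}B_\gamma\;\chi_{n+\gamma}$. So Theorem 3 gives
$$\Psi^B(n)=\sum_\gamma\operatorname{sdim}B_\gamma\;\Psi(n+\gamma)$$
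whenever $n$ and all the $n+\gamma$ are typical. Such $n$ are Zariski dense, so the identity holds for all $n$. Hence $\delta$ and $\Psi$ agree on every product $\chi_n\operatorname{sch}B$ with $n$ typical.

Now $\operatorname{sch}\mathfrak g=1+\chi_{111}$ and $\chi_{311}^2=\chi_{111}(\chi_{111}+\chi_{311}+\chi_{511})$. Modulo typical characters,
$$\chi_{111}^2\equiv-\chi_{111}-\chi_{222},\qquad\chi_{111}\chi_{311}\equiv\chi_{111}-\chi_{222},\qquad\chi_{111}\chi_{511}\equiv0 .$$
Thus $\chi_{311}(2\operatorname{sch}\mathfrak g-\chi_{311})\equiv2\chi_{111}$, which proves the claim.

For a central element $\zeta$, put $\mathcal D\zeta=-x_1^{-1}\,\partial_{\mu_1}\zeta\,(1,1,1)$. This is normalized so that the Casimir element gives $1$. Since $d(1+\xi,1,1)\sim2/(hx_1\xi)$ as $\xi\to0$, we obtain
$$\delta(\chi_{111})=-4h^{-1}\,\mathcal D(\zeta_L-\zeta_{L'}).\tag{4.1}$$

*Step 3.* Suppose that a chord of $\Gamma$ ends on the first circle. We show that $\mathcal DW(\Gamma)=\Phi(\Gamma)$.

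Cutting next to that end gives $W(\Gamma)=\sum a_k\,y(b_k)$, where $y:\mathfrak g\to U(\mathfrak g)$ is equivariant and $\mathrm{ad}\circ y=\Phi(\Gamma)\,\mathrm{ad}$. Identify weights with Cartan elements. The usual computation of the Casimir eigenvalue shows that $W(\Gamma)$ acts on a highest vector of weight $\lambda$ as $y(\lambda+2\rho)$ does.

Take $\lambda=-2\rho+\xi\varepsilon_1$. Then the derivative $\partial_{\mu_1}W(\Gamma)$ at $\mu=(1,-1,-1)$ is the eigenvalue of $y(\varepsilon_1)$ on a highest vector of weight $-2\rho$. By evenness, the derivative at $(1,1,1)$ is the same.

Such a highest vector is obtained by applying $F_2F_3$ to the generator of the Verma module of weight $2\varepsilon_1$. The element $y(\varepsilon_1)$ commutes with $F_2$ and $F_3$, and this Verma module has $\mathfrak g$ as a quotient. So the eigenvalue is $\Phi(\Gamma)$ times its value for $y=\mathrm{id}$, as claimed.

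*Conclusion.* The diagrams with no chord on the first circle are killed by $\mathcal DW$, and they add up to $Z(L\setminus L_1)$. Therefore
$$\widetilde Z(L)-\widetilde Z(L\setminus L_1)=h^{-1}\mathcal D(\nu\zeta_L).$$
At $(1,1,1)$ we have $\zeta_L=\zeta_{L'}$ by Step 1. We also have $\nu(1,1,1)=\nu(\rho)=1$. Since $\operatorname{sch}\mathfrak g=1+\chi_{111}$, formula (4.1) shows that $\delta(L,L')+4(\widetilde Z(L)-\widetilde Z(L'))$ is unchanged when the first component is erased. Induction on $r$ proves (b). ∎
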